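\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}\mathbb{P}^1}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Dg}{\mathscr{D}}
\newcommand{\ud}{\mathrm{d}}

\title{Octagon cutting sequences, continued fractions and the
Teichm\"uller flow: a proof by reflecting rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smillie and Ulcigrai showed that three processes attached to a linear
trajectory in the regular octagon run in parallel: deriving its cutting
sequence, expanding its direction as a continued fraction, and following a
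Teichm\"uller geodesic. We give a short proof of this correspondence. We cut
the surface into rectangles which are glued according to two involutions.
Reflecting every rectangle defines the renormalizing automorphism, and the two
involutions show that it keeps exactly the sandwiched letters. Infinite
derivability, direction recognition and the coding of Teichm\"uller geodesics
follow by induction. We also recover the natural extensions and the invariant
measures of the octagon Farey and Gauss maps.
\end{abstract}

\section{Introduction}

The cutting sequence of a line in a square grid can be shortened by a
combinatorial rule, and repeating the rule produces the \emph{continued
fraction} of the slope. The same continued fraction records how a hyperbolic
\emph{geodesic} crosses the Farey tessellation (see \cite{Se1,Se2}). Continued
fractions for the regular octagon go back to Arnoux and Hubert \cite{AH}.
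Smillie and Ulcigrai \cite{SU1} found a variant which comes with a rule on
cutting sequences, namely to keep the \emph{sandwiched} letters. In \cite{SU2}
they explained both the rule and the continued fraction through the
\emph{Teichm\"uller flow}.

The arguments of \cite{SU2} rest on three results from \cite{SU1}: the sandwich
rule, the recognition of directions, and the description of the affine group.
In this paper we prove these results together with the Teichm\"uller
interpretation. The main statement is Theorem~\ref{main}. We quote only two
classical facts, both stated below: Poincar\'e's theorem on reflection groups,
and the minimality of a linear flow without saddle connections. Infinite
derivability needs neither of them.

The sandwich rule is the central step. It is proved in \cite{SU1} by comparing
transition diagrams, augmented by auxiliary diagonals, before and after cutting
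and pasting a sheared octagon. The proof closest to ours is that of Davis
\cite{Da}, which applies to many other surfaces. She cuts cylinders into slanted
trapezoids, and uses the fact that a segment crosses both diagonals of a convex
quadrilateral exactly when it joins opposite sides. We use the same fact, and
our rectangles are her trapezoids. Such rectangles also appear in the L-shaped
surfaces of \cite[\S3.1]{SU2} and in \cite{Ho,DPU,Ar}. Rectangles of height zero
are used in \cite{DPU}, and gluings are recorded by permutations in \cite{DU}.

What we change is the definition of the automorphism. In \cite{Da} it is a flip
followed by Dehn twists. One has to compute the moduli of the cylinders, locate
the images of the sides in the universal covers of several types of cylinder,
and then translate the outcome into sandwiched letters. We define it as the
reflection of each rectangle. The images of the sides are then known from the
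start, and these three steps are replaced by the remark that the two gluing
permutations are involutions.

On the hyperbolic side we use the coding by crossed sides due to Series
\cite{Se3}, as does \cite{SU2}; see \cite{Pa} for related maps built from ideal
polygons. We choose the coordinate in which a boundary point of the disk
\emph{is} the contracted direction. A single sequence of matrices then acts on
tiles, directions and trajectories, and no conversion between them is needed.

\paragraph{Outline.}
The rest of this section contains the definitions and the main theorem. In
\S\ref{rectsec} we prove the sandwich rule and determine the Veech group. In
\S\ref{renormsec} we prove the main theorem. The cross section, the natural
extension and the invariant measure of the Farey map are obtained in
\S\ref{natsec}, and the Gauss map is treated in \S\ref{gausssec}.

\subsection{Basic definitions}

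\subsubsection{Trajectories and sectors}
Let $O$ be the regular octagon centered at the origin, with sides of length one
and a horizontal top side. Starting at the top and going clockwise, label the
sides $A,B,C,D,A,B,C,D$. Gluing equally labeled sides by translations gives a
surface $S_O$ with one cone point. A \emph{trajectory} is a bi-infinite straight
line on $S_O$ which avoids the cone point. A \emph{saddle connection} is a
straight segment which meets the cone point exactly at its two ends. The
\emph{cutting sequence} $c(\tau)$ of a trajectory $\tau$ lists the labels of the
sides it crosses. Words are considered up to shift.

We identify a direction $\theta\in\R/\pi\Z$ with the point $u=\cot\theta$ of
$\RP$, so that matrices act on directions by M\"obius maps. For $0\le j\le7$ let
$\Sigma_j$ be the \emph{closed} sector $j\pi/8\le\theta\le(j+1)\pi/8$. Put
$\lambda=\cot(\pi/8)=1+\sqrt2$. In the coordinate $u$,
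\[
\Sigma_0=[\lambda,+\infty],\qquad
\Sigma:=\Sigma_1\cup\dots\cup\Sigma_7=[-\infty,\lambda].
\]
Let $\nu_j$ be the symmetry of $O$ taking the angles $[j\pi/8,(j+1)\pi/8]$ to
$[0,\pi/8]$, and let $\pi_j$ be the permutation it induces on the labels. Thus
$c(\nu_j\tau)=\pi_j\,c(\tau)$. The half-turn $-I$ preserves every label. Modulo
$\pm I$ the $\nu_j$ form the symmetry group of $O$, and the eight permutations
$\pi_j$ are distinct.

\subsubsection{Admissibility and derivation}
Let $\Dg_0$ be the following diagram with seven arrows, and put
$\Dg_j=\pi_j^{-1}\Dg_0$:
\[
A\rightleftarrows D\rightleftarrows B\rightleftarrows C\circlearrowleft .
\]
No nontrivial relabeling preserves $\Dg_0$, so the eight diagrams are distinct.
A bi-infinite word is \emph{admissible in $\Dg_j$} if it describes a path in
$\Dg_j$. A letter is \emph{sandwiched} if its two neighbors are equal. The
\emph{derived word} $w'$ consists of the sandwiched letters of $w$, in order.
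Derivation commutes with relabeling. We write $w^{(k)}$ for the $k$-th derived
word, and call $w$ \emph{infinitely derivable} if every $w^{(k)}$, $k\ge0$, is
bi-infinite and admissible in some diagram.

\subsection{Renormalization schemes}

\subsubsection{The octagon Farey map}
Let
\[
\gamma=\begin{pmatrix}-1&2\lambda\\0&1\end{pmatrix},\qquad M_j=\gamma\nu_j .
\]
The involution $\gamma(u)=2\lambda-u$ exchanges $\Sigma_0$ and $\Sigma$, so
$M_j\Sigma_j=\Sigma$. The \emph{octagon Farey map} $F$ equals $M_j$ on
$\Sigma_j$. Its branches agree at common endpoints, because the $\nu_j$ send
even multiples of $\pi/8$ to $0$ and odd ones to $\pi/8$.

A \emph{digit sequence} is a sequence $(s_k)_{k\ge0}$ in $\{0,\dots,7\}$ with
$s_k\ne0$ for $k\ge1$. It is an \emph{expansion} of $\theta$, written
$\theta=[s_0;s_1,\dots]$, if $F^k(\theta)\in\Sigma_{s_k}$ for all $k$. Every
direction has an expansion. We call $\theta$ \emph{terminating} if some
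$F^k(\theta)$ is a multiple of $\pi/8$. A non-terminating direction has only one
expansion. Given an expansion of the direction of $\tau$, the \emph{renormalized
words} are
\[
w_0=c(\tau),\qquad w_{k+1}=(\pi_{s_k}w_k)' .
\]

\subsubsection{The Teichm\"uller disk and its tessellation}
The Teichm\"uller disk is the space of marked surfaces $g\cdot S_O$, with
$\det g=\pm1$, up to isometry. We identify it with the upper half plane $\HH$ by
$g\mapsto g^{-1}(i)$. Here a matrix of determinant $-1$ acts by its M\"obius map
applied to $\bar z$. The Teichm\"uller flow
$g\mapsto\mathrm{diag}(e^{t/2},e^{-t/2})\,g$ traces the geodesic
$g^{-1}(e^{-t}i)$. Its forward endpoint $g^{-1}(0)$ is the direction which $g$
makes vertical, that is, the contracted one. Hence the Teichm\"uller ray
$r_\theta$ which starts at $S_O$ and contracts $\theta$ is the geodesic ray from
$i$ to $\theta\in\RP=\partial\HH$.\footnote{The coordinate used in \cite{SU2} is
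$-1/z$, and the right action of a matrix $\eta$ there is our action of
$\eta^{-1}$.}

Let $E_j$ be the geodesic joining the endpoints of $\Sigma_j$. These eight
geodesics bound an ideal octagon $\Oc$. The map $\nu_j$ preserves $\Oc$ and
takes $E_j$ to $E_0$. The map $\gamma(z)=2\lambda-\bar z$ is the reflection in
$E_0$, so $\gamma_j=\nu_j^{-1}\gamma\nu_j$ is the reflection in $E_j$. Let $W$ be
the group generated by the $\gamma_j$. Poincar\'e's theorem (see
\cite[\S7.1]{Ra}) says that the images of $\Oc$ under $W$, called \emph{tiles},
form a locally finite tessellation of $\HH$, and that $W$ acts simply
transitively on them.

Let $\Gamma\subset PGL(2,\R)$ be generated by $\gamma$ and the $\nu_j$. The
$\nu_j$ permute the sides of $\Oc$ simply transitively. Hence
$\Gamma=W\rtimes\{\nu_0,\dots,\nu_7\}$, and $\Gamma$ acts simply transitively on
pairs consisting of a tile and one of its sides.

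\subsubsection{Teichm\"uller cutting sequences}
A \emph{path} is a sequence of tiles $\Oc=\Oc_0,\Oc_1,\dots$ in which consecutive
tiles share a side and $\Oc_{k+1}\ne\Oc_{k-1}$. It \emph{leads to} $\theta$ if,
for every $k$, the point $\theta$ lies in the closed boundary arc which the side
$\Oc_k\cap\Oc_{k+1}$ cuts off from $\Oc_k$. If $\theta$ is not a vertex of a tile
there is one such path, formed by the tiles which $r_\theta$ passes through. If
$\theta$ is a vertex there are two. They follow $r_\theta$ to its last tile and
then turn around $\theta$, one on each side.

A path is coded in two ways. First, give the label $j$ to all $W$-images of
$E_j$. The labels $\ell_0,\ell_1,\dots$ of the sides crossed form the
\emph{Teichm\"uller cutting sequence}, and
$\gamma^{(k)}=\gamma_{\ell_0}\cdots\gamma_{\ell_{k-1}}$ is the element of $W$
taking $\Oc$ to $\Oc_k$. Second, let $g_0=I$, and for $k\ge1$ let $g_k\in\Gamma$
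take $\Oc$ to $\Oc_k$ and $E_0$ to the side by which the path enters $\Oc_k$. The
path leaves $\Oc_k$ by a side $g_kE_{s_k}$, and $(s_k)$ is its \emph{normalized
cutting sequence}.

\subsection{The main theorem}
We shall see in Proposition~\ref{veech} that each $\eta\in\Gamma$ is, up to sign,
the derivative of exactly two affine automorphisms of $S_O$. They differ by the
half-turn, which does not affect cutting sequences, and we denote either of them
by $\Psi_\eta$. By $\Psi_\eta O$ we mean the image of the octagon, in which each
side keeps its label.

\begin{thm}[Smillie--Ulcigrai]\label{main}
Let $w$ be the cutting sequence of a trajectory $\tau$ in direction $\theta$.
\begin{enumerate}
\item[(i)] The word $w$ is infinitely derivable.
\item[(ii)] The expansions of $\theta$ are exactly the normalized cutting
sequences of the paths leading to $\theta$. Every digit sequence is an expansion
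of exactly one direction.
\item[(iii)] Fix such a path, with expansion $(s_k)$. Then $w^{(k)}$ is the
cutting sequence of $\tau$ with respect to $\Psi_{\gamma^{(k)}}O$, and $w_k$ is
its cutting sequence with respect to $\Psi_{g_k}O$. The trajectory
$\tau_k=\Psi_{g_k}^{-1}\tau$ has direction $F^k(\theta)$, and $w_k=c(\tau_k)$ is
admissible in $\Dg_{s_k}$.
\item[(iv)] If $w$ is not periodic, then $\Dg_{s_k}$ is the only diagram in which
$w_k$ is admissible. Hence the digits can be read from $w$ one after another,
and $w$ determines $\theta=[s_0;s_1,\dots]$.
\end{enumerate}
\end{thm}

\noindent In the arXiv numbering of \cite{SU2}, part (i) is Theorem~1.1, part
(ii) is Proposition~3.10, part (iii) combines Propositions~1.3, 3.5 and~3.12,
and part (iv) is Theorem~1.2.

\section{Rectangles, derivation and the Veech group}\label{rectsec}

\subsection{The rectangles and their reflection}
Name the vertices of $O$, from bottom to top, $p_0,\dots,p_3$ on the left and
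$q_0,\dots,q_3$ on the right. The chords $a_k=p_kq_k$ are horizontal. The chords
$b_k=p_{k-1}q_k$ have direction $\pi/8$, by the inscribed angle theorem. This
zigzag cuts $O$ into six triangles, each containing one non-horizontal side of
$O$ (see Figure~\ref{fig}). The two triangles with a side labeled $L$ are
exchanged by $-I$, so on $S_O$ they form a parallelogram $R_L$ with diagonal $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45,font=\small]
\coordinate (p0) at (-.5,-1.207);  \coordinate (q0) at (.5,-1.207);
\coordinate (p1) at (-1.207,-.5);  \coordinate (q1) at (1.207,-.5);
\coordinate (p2) at (-1.207,.5);   \coordinate (q2) at (1.207,.5);
\coordinate (p3) at (-.5,1.207);   \coordinate (q3) at (.5,1.207);
\draw[very thick] (p0)--(q0)--(q1)--(q2)--(q3)--(p3)--(p2)--(p1)--cycle;
\draw (p0)--(q1)--(p1)--(q2)--(p2)--(q3);
\node[below left] at (p0) {$p_0$}; \node[below right] at (q0) {$q_0$};
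\node[left] at (p1) {$p_1$};       \node[right] at (q1) {$q_1$};
\node[left] at (p2) {$p_2$};       \node[right] at (q2) {$q_2$};
\node[above left] at (p3) {$p_3$}; \node[above right] at (q3) {$q_3$};
\node at (0,1.38) {$A$};   \node at (0,-1.38) {$A$};
\node at (1,1) {$B$};      \node at (-1,-1) {$B$};
\node at (1.38,0) {$C$};   \node at (-1.38,0) {$C$};
\node at (1,-1) {$D$};     \node at (-1,1) {$D$};
\begin{scope}[shift={(2.4,-.85)}]
\draw (0,0) rectangle (1,.707);
\draw (1,0) rectangle (3.414,.707);
\draw (1,.707) rectangle (3.414,1.707);
\draw[very thick] (0,.707)--(1,0) (1,.707)--(3.414,0)
  (1,1.707)--(3.414,.707) (0,0)--(1,0) (0,.707)--(1,.707);
\draw[dashed] (0,0)--(1,.707) (1,0)--(3.414,.707) (1,.707)--(3.414,1.707);
\node at (.5,.57) {$D$}; \node at (2.207,.55) {$B$}; \node at (2.207,1.43) {$C$};
\node[below] at (.5,0) {$A$};       \node[above] at (.5,.707) {$A$};
\node[below] at (2.207,0) {$a_2$};  \node[above] at (2.207,1.707) {$a_2$};
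\node[left] at (0,.35) {$b_1$};     \node[right] at (3.414,.35) {$b_1$};
\node[left] at (1,1.35) {$b_2$};    \node[right] at (3.414,1.35) {$b_2$};
\end{scope}
\end{tikzpicture}
\caption{The zigzag, and the rectangles in oblique coordinates. The sides of $O$
are thick, and the images of $B,C,D$ under $\Psi_\gamma$ are dashed.\label{fig}}
\end{figure}

We use the oblique coordinates $(x-\lambda y,\,y)$. In them the direction $\pi/8$
is vertical, $\Sigma_0$ consists of the slopes in $[0,+\infty]$, and $\gamma$
changes the sign of the first coordinate. Each $R_L$ is now a rectangle, and the
side $L$ is its \emph{falling} diagonal. We regard the side $A$ as a rectangle
$R_A$ of height zero, both of whose diagonals equal $A$. The sides of the
rectangles are as follows.
\[
\begin{array}{c|cccc}
 &\text{bottom}&\text{top}&\text{left}&\text{right}\\ \hline
R_A&a_3&a_0&&\\
R_D&a_0&a_3&b_1&b_3\\
R_B&a_2&a_1&b_3&b_1\\
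R_C&a_1&a_2&b_2&b_2
\end{array}
\]
So the rectangle to the right of $R_L$ is $R_{\alpha L}$ and the one above it is
$R_{\beta L}$, where
\[
\alpha=(BD),\qquad \beta=(AD)(BC).
\]
These permutations are \emph{involutions}, so $R_{\alpha L}$ is also to the left
of $R_L$, and $R_{\beta L}$ is also below it. Moreover $\alpha L\neq\beta L$ for
every $L$.

Reflect each rectangle in its vertical midline. This respects the gluings of tops
to bottoms. It respects the other gluings because the left and right neighbors
of each rectangle coincide. We obtain an affine involution $\Psi_\gamma$ of $S_O$
with derivative $\gamma$, and $\Psi_\gamma(L)$ is the \emph{rising} diagonal
of~$R_L$.

\subsection{The sandwich rule}

\begin{prop}\label{sandwich}
If the direction of $\tau$ lies in $\Sigma_0$, then $c(\tau)$ is admissible in
$\Dg_0$ and $c(\tau)'=c(\Psi_\gamma\tau)$.
\end{prop}

\begin{proof}
Both claims are unaffected by reversing time. So we may assume that $\tau$ enters
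each rectangle by the left or the bottom, and leaves it by the right or the top.
It then crosses the falling diagonal once on each passage, and $c(\tau)$ is the
list of rectangles visited.

Consider a passage through $R_L$. The preceding letter is $\alpha L$ if $\tau$
enters by the left, and $\beta L$ if it enters by the bottom. The following
letter is $\alpha L$ if $\tau$ leaves by the right, and $\beta L$ if it leaves by
the top. Since $R_A$ is always crossed from bottom to top, these transitions are
the seven arrows of $\Dg_0$.

As $\alpha L\ne\beta L$, the letter is sandwiched exactly when $\tau$ passes from
left to right or from bottom to top. These are exactly the passages which cross
the rising diagonal, because it separates the left and the top from the bottom
and the right. Thus $c(\tau)'$ lists the crossings of $\tau$ with the segments
$\Psi_\gamma(L)$. This list is $c(\Psi_\gamma^{-1}\tau)=c(\Psi_\gamma\tau)$.
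\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\theta\in\Sigma_j$, apply Proposition~\ref{sandwich} to $\nu_j\tau$. It shows
that $w$ is admissible in $\Dg_j$, and that
$w'=c(\nu_j^{-1}\Psi_\gamma\nu_j\tau)$ is again a cutting sequence. Now iterate.
\end{proof}

\subsection{Saddle connections and the Veech group}
The same picture gives a form of Euclid's algorithm for saddle connections.

\begin{lemma}\label{saddle}
The direction of a saddle connection is terminating.
\end{lemma}

\begin{proof}
Let $n(\sigma)$ count the transverse crossings of the interior of a saddle
connection $\sigma$ with the sides of $O$. The symmetries of $O$ preserve $n$.
Suppose that the direction of $\sigma$ is interior to $\Sigma_0$, and orient
$\sigma$ upward. On each passage through a rectangle it crosses the falling
diagonal once, and the rising diagonal at most once. On the first passage it
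starts from the lower left corner, so it does not cross the rising diagonal.
Hence $n(\Psi_\gamma\sigma)<n(\sigma)$.

If a saddle connection had a non-terminating direction $[s_0;s_1,\dots]$, then
applying $\Psi_\gamma\nu_{s_0},\Psi_\gamma\nu_{s_1},\dots$ in turn would decrease
$n$ forever.
\end{proof}

The next result is due to Veech \cite{Ve} and Earle and Gardiner \cite{EG}, and
to \cite{SU1} for orientation reversing maps. We include the usual argument by
cusps, which is now short.

\begin{prop}\label{veech}
The affine automorphisms of $S_O$ are generated by $\Psi_\gamma$ and the
symmetries of $O$, and each is determined by its derivative. In particular the
projective Veech group is $\Gamma$.
\end{prop}

\begin{proof}
Let $\Psi$ be an affine automorphism. By Lemma~\ref{saddle}, after composing with
generators we may assume that $\Psi(A)$ has direction $0$ or $\pi/8$. The saddle
connections in direction $0$ are $A,a_1,a_2$, and $A$ is strictly the shortest.
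Those in direction $\pi/8$ are $b_1,b_2,b_3$, and $b_1,b_3$ tie for shortest.
Since $\Psi$ preserves ratios of parallel lengths, $\Psi(A)=A$.

The map $\Psi$ also preserves area. So, after composing with reflections in the
axes, its derivative is $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$
and it fixes $A$ pointwise. It then shears the horizontal cylinder $R_D\cup R_B$,
which has height $1/\sqrt2$, circumference $1+\lambda$, and a copy of $A$ in each
boundary circle. Hence $t\in\sqrt2(1+\lambda)\Z=2\lambda\Z$. Composing with a
power of $\Psi_\gamma\nu_7$, whose derivative is
$\left(\begin{smallmatrix}1&2\lambda\\0&1\end{smallmatrix}\right)$, we reach $t=0$.

Finally, an automorphism with derivative $I$ preserves the shortest horizontal
saddle connection $A$ and fixes it pointwise. It is therefore the identity near
$A$, and so everywhere.
\end{proof}

\section{Renormalization on the Teichm\"uller disk}\label{renormsec}

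The link between tiles and digits is the following property of
$M_j^{-1}=\nu_j^{-1}\gamma$, which is immediate because $\gamma$ is the reflection
in $E_0$:
\begin{equation}\label{step}
M_j^{-1}\text{ takes $E_0$ to $E_j$, and takes $\Oc$ to its neighbor across $E_j$.}
\end{equation}

\subsection{Paths and continued fractions}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If a path leaves $\Oc_k$ by $g_kE_{s_k}$, then \eqref{step} gives
$g_{k+1}=g_kM_{s_k}^{-1}$. Hence
\begin{equation}\label{gk}
g_k^{-1}=M_{s_{k-1}}\cdots M_{s_0}.
\end{equation}
For $k\ge1$ the path may leave by any side except $g_kE_0$, so paths correspond
bijectively to digit sequences. The side $g_kE_{s_k}$ cuts off the arc
$g_k\Sigma_{s_k}$. Thus the path leads to $\theta$ if and only if
$g_k^{-1}\theta\in\Sigma_{s_k}$ for all $k$. By \eqref{gk}, this says that $(s_k)$
is an expansion of $\theta$.

The closed arcs $g_k\Sigma_{s_k}=g_{k+1}\Sigma$ are strictly nested. If their
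intersection were more than a point, the sides $g_kE_{s_k}$ would accumulate on
the geodesic joining its ends. This contradicts local finiteness, so every path
leads to exactly one direction.
\end{proof}

\begin{cor}\label{cusp}
The following are equivalent: (a) $\theta$ is terminating; (b) an expansion of
$\theta$ is eventually $1$ or eventually $7$; (c) $\theta$ is a vertex of a tile.
\end{cor}

\begin{proof}
The map $F$ sends the multiples of $\pi/8$ to its fixed points $\lambda$ and
$\infty$. The only nonzero digit available at $\lambda$ is $1$, and at $\infty$ it
is $7$. So (a) implies (b). The converse holds because a digit sequence
determines its direction. By \eqref{gk}, (a) implies (c). A vertex of a tile is
the direction of the image of $A$ or $b_1$ under an affine automorphism, so (c)
implies (a) by Lemma~\ref{saddle}.
\end{proof}

\subsection{Paths and derived sequences}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
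By \eqref{gk}, the trajectory $\tau_k$ has direction $F^k(\theta)\in\Sigma_{s_k}$,
and $\tau_{k+1}=\Psi_\gamma\nu_{s_k}\tau_k$ up to the half-turn. By
Proposition~\ref{sandwich}, the word $c(\tau_k)$ is admissible in $\Dg_{s_k}$ and
$c(\tau_{k+1})=(\pi_{s_k}c(\tau_k))'$. So $c(\tau_k)=w_k$ by induction. Applying
$\Psi_{g_k}$, we see that $w_k$ is the cutting sequence of $\tau$ with respect to
$\Psi_{g_k}O$.

Now put $\rho_k=\nu_{s_{k-1}}\cdots\nu_{s_0}$. By \eqref{gk}, $g_k\rho_k$ is
trivial modulo the normal subgroup $W$. It takes $\Oc$ to $\Oc_k$, so it equals
$\gamma^{(k)}$. The cutting sequence of $\tau$ with respect to
$\Psi_{\gamma^{(k)}}O$ is therefore
\[
c(\rho_k^{-1}\tau_k)=(\pi_{s_{k-1}}\cdots\pi_{s_0})^{-1}w_k .
\]
This is $w^{(k)}$, because derivation commutes with relabeling.
\end{proof}

\subsection{Direction recognition}
Here we use the minimality theorem of Keane \cite{Ke} and of Zemlyakov and Katok
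\cite{ZK} (see also \cite{MT}): \emph{on a compact connected translation surface
of genus at least two, every bi-infinite trajectory in a direction with no saddle
connection is dense}. The idea of identifying the diagram by showing that all its
arrows occur comes from \cite{SU1}.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
A horizontal or vertical trajectory in the rectangles closes up after two
passages. So if $\theta$ is terminating, some $\tau_k$ is closed. Then $\tau$ is
closed and $w$ is periodic.

Hence $\theta$ is not terminating, and neither is any $F^k(\theta)$. By
Lemma~\ref{saddle} and minimality, $\tau_k$ is dense. The dense trajectory
$\nu_{s_k}\tau_k$ is transverse to the sides of the rectangles, so it crosses all
of them. Thus $w_k$ uses all seven arrows of $\Dg_{s_k}$. Any other diagram has a
different set of seven arrows, and so cannot admit $w_k$. Therefore $w_k$
determines $s_k$ and $w_{k+1}$. By (ii), the digits determine $\theta$.
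\end{proof}

\section{Natural extension and invariant measure}\label{natsec}

Let $X$ be the set of pairs $(u,v)\in\Sigma\times\Sigma_0$ with $u$ and $v$
non-terminating. This discards only countably many lines, on which the coding is
ambiguous. By Corollary~\ref{cusp}, being terminating is a $\Gamma$-invariant
property. So we can define $\hat F:X\to X$ by
\[
\hat F(u,v)=(M_ju,M_jv)\qquad\text{for }u\in\Sigma_j .
\]

By Proposition~\ref{veech}, the Teichm\"uller orbifold of $S_O$ is
$\Gamma\backslash\HH$. Consider the unit vectors which are based on $E_0$ and point
into $\Oc$. Let $\mathscr S$ be the cross section of the geodesic flow on
$\Gamma\backslash T_1\HH$ formed by those whose geodesic has no endpoint at a
vertex of a tile.

\begin{thm}[{\cite[\S4]{SU2}}]\label{natext}
The first return map to $\mathscr S$ is conjugate to $\hat F$. The sectors visited
by the first coordinate conjugate $\hat F$ to the shift on those sequences in
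$\{1,\dots,7\}^{\Z}$ of which neither tail is eventually $1$ or eventually $7$.
Thus $\hat F$ is the natural extension of $F|_\Sigma$. The measures
\[
\hat\mu=\frac{\ud u\,\ud v}{(u-v)^2}\quad\text{on }X,\qquad
\mu=\frac{\ud u}{\lambda-u}\quad\text{on }\Sigma
\]
are invariant under $\hat F$ and $F$ respectively, and both are infinite.
\end{thm}

\begin{proof}
A vector transverse to a side of the tessellation is $\Gamma$-equivalent to exactly
one vector based on $E_0$ and pointing into $\Oc$. So the forward and backward
endpoints $(u,v)$ identify $\mathscr S$ with $X$. If $u\in\Sigma_j$, the geodesic
next meets a side when it leaves $\Oc$ by $E_j$. By \eqref{step}, $M_j$ carries
this crossing back to the section. Hence the return map is $\hat F$.

Define $j^*$ by $\nu_{j^*}=\pm\nu_j^{-1}$, so that $\nu_j\Sigma_0=\Sigma_{j^*}$.
Note that $1^*=1$ and $7^*=7$. The map $M_j$ takes $\Sigma_j\times\Sigma_0$ onto
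$\Sigma\times\gamma\Sigma_{j^*}$. For $1\le j\le7$ these sets tile
$\Sigma\times\Sigma_0$, so $\hat F$ is a bijection. Write
$\hat F^k(u,v)=(u_k,v_k)$ with $u_k\in\Sigma_{s_k}$, for $k\in\Z$. Then
$\gamma v_{k+1}=\nu_{s_k}v_k$ lies in $\Sigma_{s_k^*}$, and therefore
$F(\gamma v_{k+1})=\gamma v_k$. It follows that
\begin{equation}\label{twosided}
u=[s_0;s_1,\dots],\qquad \gamma v=[s_{-1}^*;s_{-2}^*,\dots].
\end{equation}
By Theorem~\ref{main}(ii) and Corollary~\ref{cusp}, the map $(u,v)\mapsto(s_k)$ is
a bijection onto the stated set of sequences. It turns $\hat F$ into the shift,
and the projection to $u$ into forgetting the past.

Every M\"obius map satisfies $(Mu-Mv)^2=M'(u)M'(v)(u-v)^2$, so the bijection
$\hat F$ preserves $\hat\mu$. Integrating over $v\in[\lambda,\infty)$ gives the
$F$-invariant measure $\mu$, whose density is not integrable.
\end{proof}

\section{The octagon Gauss map}\label{gausssec}

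Let $u=[s_0;s_1,\dots]\in\Sigma$ be non-terminating. If $s_0\in\{1,7\}$, let $m(u)$
be the length of the initial run of equal digits. Otherwise let $m(u)=1$. The
\emph{octagon Gauss map} is $G(u)=F^{m(u)}(u)$. As in Ito's treatment of the
classical case \cite{It}, we obtain its natural extension by inducing. Let
$Y\subset X$ be the set where $(s_{-1},s_0)$ is neither $(1,1)$ nor $(7,7)$.

\begin{thm}[{\cite[\S5]{SU2}}]
The first return map $\hat G$ of $\hat F$ to $Y$ is the natural extension of $G$
and preserves $\hat\mu|_Y$. The map $G$ preserves the measure with density
\[
\begin{cases}
\dfrac1{\lambda-u}-\dfrac1{3\lambda-u}&\text{if }u<-\lambda,\\[2.5ex]
\dfrac1{\lambda-u}&\text{if }-\lambda<u<1,\\[2.5ex]
\dfrac1{2\lambda-1-u}&\text{if }1<u<\lambda,
\end{cases}
\]
which has finite total mass $\log(8+4\sqrt2)$.
\end{thm}

\begin{proof}
By Theorem~\ref{natext}, every orbit of $\hat F$ meets $Y$ infinitely often in both
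directions of time. The return time is $m(u)$. So $\hat G$ is a bijection of $Y$
which projects to $G$ and preserves $\hat\mu|_Y$. The first coordinates along a
$\hat G$-orbit determine all the digits $s_k$, and hence the orbit. Thus $\hat G$
is the natural extension.

By \eqref{twosided}, $s_{-1}=1$ means $v\in\gamma\Sigma_1=[\lambda,2\lambda-1]$, and
$s_{-1}=7$ means $v\in\gamma\Sigma_7=[3\lambda,\infty]$. So the fibers of $Y$ over
the three intervals in the statement are $[\lambda,3\lambda]$, $[\lambda,\infty]$ and
$[2\lambda-1,\infty]$. Integrating $(u-v)^{-2}$ over them gives the density. The
three intervals have masses $\log2$, $\log(\sqrt2\lambda)$ and $\log2$.
\end{proof}

\begin{rem}
The density printed in Proposition~5.3 of the arXiv version of \cite{SU2} has
$\sqrt2$ in place of $2\lambda-1=1+2\sqrt2$, and the opposite sign for the term
$1/(\lambda-u)$ when $u<-\lambda$. The integrals set up there evaluate to the
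formula above.
\end{rem}

\begin{thebibliography}{DPU}
\small

\bibitem[AH]{AH} P.~Arnoux and P.~Hubert, \emph{Fractions continues sur les
surfaces de Veech}, J. Anal. Math. 81 (2000), 35--64.

\bibitem[Ar]{Ar} M.~Artigiani, \emph{Octagonal continued fraction and diagonal
changes}, Rend. Istit. Mat. Univ. Trieste 53 (2021), Art. No.~9.

\bibitem[Da]{Da} D.~Davis, \emph{Cutting sequences on translation surfaces},
New York J. Math. 20 (2014); arXiv:1309.4799.

\bibitem[DPU]{DPU} D.~Davis, I.~Pasquinelli and C.~Ulcigrai, \emph{Cutting
sequences on Bouw--M\"oller surfaces: an $\mathcal S$-adic characterization},
Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1509.03905.

\bibitem[DU]{DU} V.~Delecroix and C.~Ulcigrai, \emph{Diagonal changes for surfaces
in hyperelliptic components}, Geom. Dedicata 176 (2015); arXiv:1310.1052.

\bibitem[EG]{EG} C.~Earle and F.~Gardiner, \emph{Teichm\"uller disks and Veech's
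$\mathcal F$-structures}, Contemp. Math. 201 (1997), 165--189.

\bibitem[Ho]{Ho} W.~P.~Hooper, \emph{Grid graphs and lattice surfaces}, Int. Math.
Res. Not. (2013), 2657--2698.

\bibitem[It]{It} S.~Ito, \emph{Algorithms with mediant convergents and their
metrical theory}, Osaka J. Math. 26 (1989), 557--578.

\bibitem[Ke]{Ke} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141
(1975), 25--31.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat
structures}, Handbook of Dynamical Systems 1A, North-Holland, 2002, 1015--1089.

\bibitem[Pa]{Pa} G.~Panti, \emph{Billiards on pythagorean triples and their
Minkowski functions}, arXiv:1902.00414.

\bibitem[Ra]{Ra} J.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, Graduate
Texts in Mathematics 149, Springer.

\bibitem[Se1]{Se1} C.~Series, \emph{The geometry of Markoff numbers}, Math.
Intelligencer 7 (1985), no.~3, 20--29.

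\bibitem[Se2]{Se2} C.~Series, \emph{The modular surface and continued fractions},
J. London Math. Soc. 31 (1985), 69--80.

\bibitem[Se3]{Se3} C.~Series, \emph{Geometrical Markov coding of geodesics on
surfaces of constant negative curvature}, Ergodic Theory Dynam. Systems 6 (1986),
601--625.

\bibitem[SU1]{SU1} J.~Smillie and C.~Ulcigrai, \emph{Beyond Sturmian sequences:
coding linear trajectories in the regular octagon}, Proc. London Math. Soc. 102
(2011), 291--340; arXiv:0905.0871.

\bibitem[SU2]{SU2} J.~Smillie and C.~Ulcigrai, \emph{Geodesic flow on the
Teichm\"uller disk of the regular octagon, cutting sequences and octagon continued
fractions maps}, Contemp. Math. 532 (2010), 29--65; arXiv:1004.2265.

\bibitem[Ve]{Ve} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein
series and an application to triangular billiards}, Invent. Math. 97 (1989),
553--583.

\bibitem[ZK]{ZK} A.~Zemlyakov and A.~Katok, \emph{Topological transitivity of
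billiards in polygons}, Math. Notes 18 (1975), 760--764.

\end{thebibliography}

\end{document}
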